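\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the truncation error estimate for linearized stationary flow around a rotating and translating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Oseen system with rotational terms in a three-dimensional exterior domain. Deuring, Kra\v cmar and Ne\v casov\'a showed that the pressure decays like $|x|^{-2}$, and that truncating the domain at radius $R$, with a suitable artificial boundary condition, causes an error $O(R^{-1})$ in the energy norm. We give a short, self-contained proof of both results. It uses neither earlier decay theorems nor the theory of anisotropic convolutions. Instead, the weight describing the wake is identified with a parabolic distance, and the triangle inequality is applied. The body need only have a Lipschitz boundary.
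\end{abstract}

\section{Introduction}

Let $\D\subset\R^3$ be a bounded open set with Lipschitz boundary and connected exterior $\overline\D^c:=\R^3\setminus\overline\D$. We study the system
\begin{equation}\label{sys}
-\Delta u+(\tau e_1-\varrho e_1\times x)\cdot\nabla u+\varrho e_1\times u+\nabla\pi=F,
\qquad \Div u=0
\end{equation}
in $\overline\D^c$, with $\tau>0$ and $\varrho\in\R$. It is the linearized model of a steady viscous flow past a rigid body that moves along the $x_1$-axis and spins about it.

Deuring, Kra\v cmar and Ne\v casov\'a \cite{DKN} proved two theorems on \eqref{sys}. The first gives the pointwise decay of the pressure. The second, their main result, bounds by $CR^{-1}$ the difference between $u$ and the solution of a problem posed in the part of $\overline\D^c$ where $|x|<R$. Their proof imports pointwise bounds on $u$ and $\nabla u$ from earlier work on the fundamental solution of \eqref{sys}; see \cite{DKN11,DKN14}. It also needs representation theorems, a duality argument to identify the pressure, the convolution estimates of \cite{Fa92,KNP}, and boundary regularity for the Stokes system.

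Our aim is to prove both theorems, including the velocity bounds behind them, without these tools. The main observation is that the wake weight $|x|(1+|x|-x_1)$ is comparable, for large $|x|$, to the square of
\[
d(x)=\inf_{t\ge0}\big(|x-\tau te_1|^2+t\big)^{1/2}.
\]
We write the velocity as a space-time integral and do not integrate out the time variable first. The triangle inequality for $d$ then gives the bounds on $u$ and $\nabla u$ together, by splitting the integral into just two parts (Lemma~\ref{lemI}). The pressure is obtained directly by taking the divergence of the equation.

Several ingredients are taken from earlier work. The artificial boundary condition and the energy argument of Section~3 are those of \cite{DKN}, and go back to \cite{DeKr} in the case without rotation. The cut-off, and the comparison of the pressure with a Newtonian potential, also appear in \cite{DKN}. Expressing the velocity through the time-dependent Stokes kernel in a rotating frame is a known device \cite{TG,GS,GK,DKN11}, as is the use of the axial symmetry of the weights. Lemmas~\ref{lemI} and~\ref{lemJ} are estimates of the type found in \cite{Fa92,KNP}. What we contribute is their short proof, above all the use of $d$, and the direct route from the equation to these two integrals. For time-periodic flow without rotation, a truncation estimate was recently obtained by Eiter and Silvestre \cite{ES}, who take the steady convolution bounds from \cite{DeKr}.

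The remainder of this section fixes notation and proves three elementary lemmas. Section~2 derives the decay of velocity and pressure, and Section~3 the truncation error estimate.

\subsection*{Notation and standard facts}

Put $B_R:=\{|x|<R\}$, $B_R^c:=\{|x|>R\}$, $\D_R:=B_R\setminus\overline\D$ and $x':=(x_2,x_3)$. Let $\Omega$ be the skew-symmetric matrix with $\Omega x=\varrho e_1\times x$, and set
\[
s(x):=1+|x|-x_1,\qquad U(x):=\tau e_1-\Omega x,\qquad
Lv:=-\Delta v+(U\cdot\nabla)v+\Omega v .
\]
Then \eqref{sys} reads $Lu+\nabla\pi=F$, $\Div u=0$. We have $\Div U=0$ and $U(x)\cdot x=\tau x_1$. Since $\sum_{j,k}\partial_jU_k\,\partial_kv_j=-\Div(\Omega v)$, every vector-valued distribution $v$ satisfies
\begin{equation}\label{comm}
\Div Lv=\Div\big(-\nabla\Div v+U\Div v\big).
\end{equation}
The letters $C,c$ denote positive constants. They may depend on the fixed parameters, on the data and on the exterior solution, but not on $x,y,t$ or $R$.

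We use two textbook facts.
\begin{itemize}
\item[(a)] \emph{Interior regularity.} Let $w$ be a distribution on an open set, $1<q<\infty$ and $m\in\{-1,0\}$. If $\Delta w\in W^{m,q}_{\rm loc}$, then $w\in W^{m+2,q}_{\rm loc}$. If $\Delta w=0$, then $w$ is smooth.
\item[(b)] \emph{Existence of a pressure} \cite[Ch.~I, Propositions 1.1, 1.2]{Te}. A vector-valued distribution that vanishes on all solenoidal test functions is a gradient. On a bounded Lipschitz domain, a distribution with gradient in $H^{-1}$ belongs to $L^2$.
\end{itemize}

For $z\in\R^3$ and $t>0$ let
\begin{gather*}
N(z,t):=(|z|^2+t)^{1/2},\qquad K_t(z):=(4\pi t)^{-3/2}e^{-|z|^2/(4t)},\\
E(z):=(4\pi|z|)^{-1},\qquad \Lambda_t:=K_tI+\nabla^2(E*K_t).
\end{gather*}
Clearly $|\nabla^jK_t(z)|\le C_jN(z,t)^{-3-j}$ for $j\ge0$. As $E*K_t=\int_t^\infty K_\sigma\,d\sigma$, integration in $\sigma$ gives the classical bound
\begin{equation}\label{ker}
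|\nabla^kK_t(z)|+|\nabla^k\Lambda_t(z)|\le C\,N(z,t)^{-3-k}\qquad(k=0,1).
\end{equation}

\subsection*{Auxiliary results on the wake weight}

Fix $S>0$ and $\eps\in(0,1/2)$, and define
\begin{equation}\label{Phi}
\Phi(y):=|y|^{-5/2}s(y)^{-1/2-\eps}=|y|^{-2+\eps}\big(|y|s(y)\big)^{-1/2-\eps}.
\end{equation}
This function is invariant under the rotations $e^{t\Omega}$. Polar coordinates give
\begin{equation}\label{sphere}
\int_{\partial B_r}s(x)^{-\beta}\,do_x=2\pi r\int_0^{2r}(1+\sigma)^{-\beta}\,d\sigma .
\end{equation}
Hence $\int_{\partial B_r}\Phi\,do\le C\min\{r^{-1/2},r^{-1-\eps}\}$, so that $\Phi\in L^1(\R^3)$.

\begin{lem}\label{lemd}
The function $d(x)=\inf_{t\ge0}N(x-\tau te_1,t)$ satisfies
\begin{equation}\label{tri}
d(x)\le|x|,\qquad d(x)\le d(y)+N(x-y-\tau te_1,t)
\end{equation}
for $x,y\in\R^3$ and $t\ge0$. Moreover,
\begin{equation}\label{equiv}
d(x)^2\le C|x|s(x)\ \ \text{for all }x,\qquad d(x)^2\ge c|x|s(x)\ \ \text{for }|x|\ge S.
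\end{equation}
\end{lem}
{\it Proof:} The first inequality in \eqref{tri} is the choice $t=0$. The second follows from $N(z+\tilde z,t+\tilde t)\le N(z,t)+N(\tilde z,\tilde t)$. With $r=|x|$ we have
\[
N(x-\tau te_1,t)^2=(r-\tau t)^2+t\big(1+2\tau(r-x_1)\big),
\]
and the last bracket is comparable to $s(x)$. The choice $t=r/\tau$ gives the upper bound in \eqref{equiv}. If $\tau t\ge r/2$, the second summand is at least $c\,rs(x)$. Otherwise the first is at least $r^2/4$, and $s(x)\le(2+1/S)\,r$ for $r\ge S$. \hfill$\Box$

\begin{lem}\label{lemI}
For $k\in\{0,1\}$ and $|x|\ge S$,
\[
\int_0^\infty\!\!\int_{\R^3}N(x-y-\tau te_1,t)^{-3-k}\,\Phi(y)\,dy\,dt\le C|x|^{-1-k/2}s(x)^{-1}.
\]
\end{lem}
{\it Proof:} Write $r=|x|$, $d=d(x)$, $z=x-y-\tau te_1$ and $N=N(z,t)$. By \eqref{equiv}, it suffices to bound the integral by $Cr^{-k/2}d^{-2}$.

On the set where $N>d/2$ we have $3N\ge d+|x_1-y_1-\tau t|$. Integrating first in $t$, we see that this set contributes at most $C\|\Phi\|_1\,d^{-2-k}$. This is enough, since $d\ge c\,r^{1/2}$.

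On the set where $N\le d/2$, \eqref{tri} gives $|y|\ge d(y)\ge d/2$. It follows that $|r-\tau t|\le|x-\tau te_1|\le|y|+N\le2|y|$. Thus $4|y|\ge d+|r-\tau t|$, and by \eqref{Phi} and \eqref{equiv},
\[
\Phi(y)\le C|y|^{-2+\eps}d(y)^{-1-2\eps}\le C\,d^{-1-2\eps}\big(d+|r-\tau t|\big)^{-2+\eps}.
\]
Also $N^{-3-k}\le t^{-\alpha}|z|^{-3+\eps}$, where $\alpha:=(k+\eps)/2<1$. Integration over $|z|\le d/2$ bounds the contribution of this set by
\[
C\,d^{-1-\eps}\int_0^\infty t^{-\alpha}\big(d+|r-\tau t|\big)^{-2+\eps}dt
\le C\,d^{-1-\eps}\,r^{-\alpha}\big(r^{-1+\eps}+d^{-1+\eps}\big).
\]
The two terms come from $\tau t<r/2$ and $\tau t\ge r/2$, respectively. As $d\le r$ and $r\ge S$, the right-hand side is at most $Cr^{-k/2}d^{-2}$. \hfill$\Box$

\begin{lem}\label{lemJ}
For $|x|\ge S$ we have $\int_{\R^3}|x-y|^{-2}\Phi(y)\,dy\le C|x|^{-2}$.
\end{lem}
{\it Proof:} Let $r=|x|$. The set $|x-y|\ge r/2$ contributes at most $4\|\Phi\|_1r^{-2}$. On its complement $|y|\ge r/2$, and so
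$|y|s(y)\ge|y|+|y'|^2/2\ge(r+|y'|^2)/2$.
Using \eqref{Phi} and integrating in $y_1$, we bound the remaining contribution by
\[
Cr^{-2+\eps}\int_{\R^2}\frac{dy'}{|x'-y'|\,(r+|y'|^2)^{1/2+\eps}}
\le 2Cr^{-2+\eps}\int_{\R^2}\frac{dy'}{|y'|\,(r+|y'|^2)^{1/2+\eps}} .
\]
For this inequality, replace both $|x'-y'|$ and $|y'|$ by the smaller of the two. By scaling, the last integral is a constant times $r^{-\eps}$. \hfill$\Box$

\section{Decay estimates}

The following theorem contains the pressure estimate of \cite[Theorem 2.4, Corollary 2.5]{DKN}, together with the velocity estimates needed in Section~3. Its bound on $\nabla u$ has a smaller power of $s$ than the one quoted in \cite{DKN}, but this costs nothing in the truncation error.

\begin{thm}\label{thmdecay}
Let $0<S_1<S$, $\gamma>0$, and let $F$ be measurable with
\begin{equation}\label{F}
|F(x)|\le\gamma|x|^{-A}s(x)^{-B}\ \ \text{in }B_{S_1}^c,\qquad A\ge5/2,\quad A+\min\{1,B\}>3.
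\end{equation}
Let $p\in(1,\infty)$, and let $u\in W^{1,p}_{\rm loc}(B_{S_1}^c)^3$, $\pi\in L^p_{\rm loc}(B_{S_1}^c)$ solve \eqref{sys} in $B_{S_1}^c$ in the sense of distributions. Assume that $u|B_S^c\in L^6(B_S^c)^3$.

Then $u\in W^{2,q}_{\rm loc}(B_{S_1}^c)^3$ and $\pi\in W^{1,q}_{\rm loc}(B_{S_1}^c)$ for all $q\in(1,\infty)$, and there is $c_0\in\R$ such that, for $|x|\ge S$,
\begin{equation}\label{decay}
|u(x)|\le\frac{C}{|x|\,s(x)},\qquad
|\nabla u(x)|\le\frac{C}{|x|^{3/2}s(x)},\qquad
|\pi(x)+c_0|\le\frac{C}{|x|^{2}} .
\end{equation}
\end{thm}
{\it Proof:} Choose $\eps\in(0,1/2)$ with $\eps\le A+B-3$. In $B_{S_1}^c$ we have $1\le s(x)\le C|x|$, hence $|F|\le C|x|^{-5/2}s^{5/2-A-B}\le C\Phi$. In particular, $F$ is bounded there.

\smallskip
{\it Step 1: reduction to the whole space.} By \eqref{comm}, $\Delta\pi=\Div F$ in $B_{S_1}^c$. So (a) gives $\pi\in W^{1,q}_{\rm loc}$ for all $q\in(1,\infty)$. Applying (a) and Sobolev's embedding repeatedly to $\Delta u=(U\cdot\nabla)u+\Omega u+\nabla\pi-F$, we get $u\in W^{2,q}_{\rm loc}$ for all such $q$. Thus $u$, $\nabla u$ and $\pi$ are continuous in $B_{S_1}^c$.

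Take $\phi\in C^\infty(\R^3)$ with $\phi=0$ near $\overline{B_{S_1}}$ and $\phi=1$ near $\{|x|\ge S\}$. Then $v:=\phi u$ belongs to $C^1(\R^3)^3\cap L^6(\R^3)^3$, and $\Div v=\nabla\phi\cdot u$ is a $C^1$ function with compact support. Put
\begin{align*}
h&:=-\nabla\Div v+U\Div v,\\
f&:=\phi F-2(\nabla\phi\cdot\nabla)u+(U\cdot\nabla\phi-\Delta\phi)u+\pi\nabla\phi-h .
\end{align*}
The functions $h$ and $f-\phi F$ are bounded and compactly supported. Therefore $f,h\in L^1(\R^3)^3\cap L^\infty(\R^3)^3$ and $|f|+|h|\le C\Phi$. The product rule and \eqref{comm} give
\begin{equation}\label{whole}
Lv+\nabla(\phi\pi)=f+h,\qquad\Delta(\phi\pi)=\Div f\qquad\text{in }\R^3 .
\end{equation}
Note that $Lv$ is a tempered distribution: for scalar Schwartz functions $\psi$,
\begin{equation}\label{test}
\langle Lv,\psi\rangle=\int_{\R^3}\big[\psi\,\Omega v-(\Delta\psi+U\cdot\nabla\psi)\,v\big]\,dy .
\end{equation}

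\smallskip
{\it Step 2: the pressure.} The function $Q:=-\sum_j\partial_jE*f_j$ is bounded and continuous, and $\Delta Q=\Div f$. By Lemma~\ref{lemJ}, $|Q(x)|\le C|x|^{-2}$ for $|x|\ge S$, so $Q\in L^6(\R^3)$. By \eqref{whole}, $H:=\phi\pi-Q$ is harmonic, and $\nabla H=f+h-\nabla Q-Lv$.

Fix $x\in\R^3$ and a radial $\psi\in C_0^\infty(B_1)$ with integral $1$. For $\lambda\ge1$ put $\psi_\lambda(y):=\lambda^{-3}\psi((y-x)/\lambda)$. The mean value property gives
\[
\nabla H(x)=\int_{\R^3}\big[(f+h)\psi_\lambda+Q\nabla\psi_\lambda\big]\,dy-\langle Lv,\psi_\lambda\rangle .
\]
The functions $\psi_\lambda$, $\nabla\psi_\lambda$, $\Delta\psi_\lambda$ and $U\cdot\nabla\psi_\lambda$ are $O(\lambda^{-3})$ and are supported in a ball of radius $\lambda$. Their $L^{6/5}$-norms are therefore $O(\lambda^{-1/2})$. Since $f,h,Q,v\in L^6$, we may use \eqref{test} and let $\lambda\to\infty$ to get $\nabla H(x)=0$. So $H$ is a constant $-c_0$. This proves the pressure estimate in \eqref{decay}, and also
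\begin{equation}\label{Lv}
Lv=f+h-\nabla Q .
\end{equation}

\smallskip
{\it Step 3: the velocity.} Fix $x\in\R^3$, and for $t>0$ put
\[
\xi(t):=e^{t\Omega}x-\tau te_1,\qquad G_t(y):=K_t(\xi(t)-y),\qquad T(t):=e^{-t\Omega}\int_{\R^3}G_t\,v\,dy .
\]
We have $\xi'=-U(\xi)$. Moreover, $\nabla G_t(y)$ is parallel to $\xi-y$, and hence orthogonal to $U(\xi)-U(y)=-\Omega(\xi-y)$. Consequently
\[
\partial_tG_t=\Delta G_t+U(\xi)\cdot\nabla G_t=\Delta G_t+U(y)\cdot\nabla G_t .
\]
Now use \eqref{test}, \eqref{Lv} and the identity $-\nabla K_t*Q=\nabla^2(E*K_t)*f$, which follows from Fubini's theorem. We obtain
\[
T'(t)=-e^{-t\Omega}\langle Lv,G_t\rangle=-e^{-t\Omega}\,(\Lambda_t*f+K_t*h)(\xi(t)).
\]
As $v$ is continuous and lies in $L^6$, we have $T(t)\to v(x)$ for $t\to0$, and $|T(t)|\le Ct^{-1/4}\|v\|_6\to0$ for $t\to\infty$. Hence
\[
v(x)=\int_0^\infty e^{-t\Omega}\,(\Lambda_t*f+K_t*h)(e^{t\Omega}x-\tau te_1)\,dt .
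\]
By \eqref{ker} and $f,h\in L^1\cap L^\infty$, the $x$-gradient of the integrand is bounded by $C\min\{t^{-1/2},t^{-2}\}$. So we may differentiate under the integral sign, and \eqref{ker} yields
\[
|\nabla^kv(x)|\le C\int_0^\infty\!\!\int_{\R^3}N(e^{t\Omega}x-y-\tau te_1,t)^{-3-k}\,\Phi(y)\,dy\,dt\qquad(k=0,1).
\]
Since $e^{t\Omega}$ is orthogonal, fixes $e_1$ and preserves $\Phi$, the substitution $y\mapsto e^{t\Omega}y$ turns this into the integral of Lemma~\ref{lemI}. As $v=u$ near $\{|x|\ge S\}$, the first two estimates in \eqref{decay} follow. \hfill$\Box$

\begin{rem}\rm
The nonlinear pressure estimate of \cite[Theorem 2.7]{DKN} is deduced from Theorem~\ref{thmdecay} exactly as in that paper. In its setting one knows that $|\nabla^ku|\le C(|x|s(x))^{-1-k/2}$ for $k=0,1$ \cite[Theorem 1.1]{DKN13}. Thus $F-\tau(u\cdot\nabla)u$ satisfies \eqref{F} with $A=5/2$, some $B>1/2$ and a slightly larger $S_1$. We do not reprove this nonlinear velocity bound, and it is not used elsewhere in this paper.
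\end{rem}

\section{The problem with artificial boundary conditions}

Let $\overline\D\subset B_R$. On $W_R:=\{w\in H^1(\D_R)^3:\ w|\partial\D=0\}$ we use the norm
\[
|w|^{(R)}:=\Big(\|\nabla w\|_{L^2(\D_R)}^2+\frac\tau2\|w\|_{L^2(\partial B_R)}^2\Big)^{1/2}.
\]
For $v,w\in H^1(\D_R)^3$ put
\begin{align*}
\mathcal A_R(v,w):={}&\int_{\D_R}\big[\nabla v\cdot\nabla w+\big((U\cdot\nabla)v+\Omega v\big)\cdot w\big]\,dx\\
&+\frac\tau2\int_{\partial B_R}\Big(1-\frac{x_1}R\Big)\,v\cdot w\,do_x .
\end{align*}
This is the form $a_R+\delta_R$ of \cite{DKN}. For $w\in W_R$ we have $\Omega w\cdot w=0$, and the divergence theorem gives
$\int_{\D_R}(U\cdot\nabla)w\cdot w\,dx=\frac\tau2\int_{\partial B_R}\frac{x_1}R|w|^2\,do_x$. Hence
\begin{equation}\label{energy}
\mathcal A_R(w,w)=\big(|w|^{(R)}\big)^2\qquad(w\in W_R).
\end{equation}

Given $F\in L^{6/5}(\D_R)^3$ and $b\in H^{1/2}(\partial\D)^3$, the truncated problem asks for $V_R\in H^1(\D_R)^3$ and $P_R\in L^2(\D_R)$ such that $V_R|\partial\D=b$, $\Div V_R=0$ and
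\begin{equation}\label{trunc}
\mathcal A_R(V_R,g)-\int_{\D_R}P_R\Div g\,dx=\int_{\D_R}F\cdot g\,dx\qquad(g\in W_R).
\end{equation}
This is the variational problem of \cite{DKN}, with the extension of $b$ included in $V_R$. Its unique solvability follows in the usual way from \eqref{energy}, the Lax--Milgram lemma and the surjectivity of $\Div:W_R\to L^2(\D_R)$. It is the weak form of \eqref{sys} in $\D_R$ under the artificial boundary condition $\mathcal L_R(V_R,P_R)=0$ on $\partial B_R$, where
\[
\mathcal L_R(v,\sigma):=\Big(\frac xR\cdot\nabla\Big)v-\sigma\,\frac xR+\frac\tau2\Big(1-\frac{x_1}R\Big)v .
\]

We can now prove the main result, \cite[Theorem 3.9]{DKN}. The assumptions made there that $\partial\D$ is of class $C^2$ and that $b\in W^{7/6,\,6/5}(\partial\D)^3$ are not needed.

\begin{thm}\label{thmmain}
Let $\overline\D\subset B_{S_1}$. Let $F:\overline\D^c\to\R^3$ be measurable and satisfy \eqref{F}, with $F|\D_{S_1}\in L^{6/5}(\D_{S_1})^3$. Let $b\in H^{1/2}(\partial\D)^3$. Suppose that $u\in W^{1,1}_{\rm loc}(\overline\D^c)^3\cap L^6(\overline\D^c)^3$ satisfies $\nabla u\in L^2(\overline\D^c)^9$, $\Div u=0$, $u|\partial\D=b$ and
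\[
\int_{\overline\D^c}\big[\nabla u\cdot\nabla\varphi+\big((U\cdot\nabla)u+\Omega u-F\big)\cdot\varphi\big]\,dx=0
\]
for all $\varphi\in C_0^\infty(\overline\D^c)^3$ with $\Div\varphi=0$. Then
\[
\big|\,u|_{\D_R}-V_R\,\big|^{(R)}\le C\,R^{-1}\qquad\text{for all }R\ge2S_1 .
\]
\end{thm}
{\it Proof:} For every $R\ge2S_1$ we have $u\in H^1(\D_R)^3$ and $F\in L^{6/5}(\D_R)^3$, so $F-Lu\in H^{-1}(\D_R)^3$. By (b), there is $\pi$ with $Lu+\nabla\pi=F$ in $\overline\D^c$ and $\pi\in L^2(\D_R)$ for all such $R$. Apply Theorem~\ref{thmdecay} with $p=2$ and $S=2S_1$. After adding a constant to $\pi$, we may assume that \eqref{decay} holds with $c_0=0$.

We claim that, for $g\in W_R$,
\begin{equation}\label{green}
\mathcal A_R(u,g)-\int_{\D_R}(\pi\Div g+F\cdot g)\,dx=\int_{\partial B_R}\mathcal L_R(u,\pi)\cdot g\,do_x .
\end{equation}
If $g\in H^1_0(\D_R)^3$, both sides vanish. If $g=0$ near $\overline{B_{S_1}}$, the identity follows by integration by parts, because $u\in W^{2,2}_{\rm loc}(B_{S_1}^c)^3$ and $\pi\in W^{1,2}_{\rm loc}(B_{S_1}^c)$. A cut-off function splits any $g\in W_R$ into two such pieces, which proves the claim.

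The error $w:=u|_{\D_R}-V_R$ lies in $W_R$ and is solenoidal. Take $g=w$ in \eqref{trunc} and \eqref{green} and subtract. By \eqref{energy},
\[
\big(|w|^{(R)}\big)^2=\int_{\partial B_R}\mathcal L_R(u,\pi)\cdot w\,do_x
\le(2/\tau)^{1/2}\,\|\mathcal L_R(u,\pi)\|_{L^2(\partial B_R)}\,|w|^{(R)} .
\]
On $\partial B_R$ we have $0\le1-x_1/R\le s(x)/R$, so \eqref{decay} gives
\[
|\mathcal L_R(u,\pi)(x)|\le C\big(R^{-3/2}s(x)^{-1}+R^{-2}\big).
\]
Finally, $\int_{\partial B_R}s^{-2}\,do\le CR$ by \eqref{sphere}. Thus $\|\mathcal L_R(u,\pi)\|_{L^2(\partial B_R)}\le CR^{-1}$, and the theorem follows. \hfill$\Box$

\end{document}
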